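\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\begin{document}

\title{Homoclinic Threshold of Generalized Double Well Oscillators\\ beyond the Melnikov Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the threshold of the global homoclinic bifurcation for a harmonically forced double well oscillator with a potential term $|x|^q$ and damping of power $p>0$. Here $q>2$ is any real number other than an even integer. The threshold is asymptotically sharp, uniformly for all frequencies $\omega$ bounded away from zero. On one side of it there is chaotic cross-well motion, and on the other the saddle has no homoclinic orbit. Besides the exponentially small Melnikov term, the distance between the invariant manifolds contains an explicit term which decays only as a power of $\omega$. For a small damping coefficient $\alpha$, the Melnikov amplitude is therefore correct only up to $\omega\sim\frac{(q-1)(q-2)}{\pi q}\ln\frac1\alpha$. Beyond this frequency the critical amplitude is proportional to $\alpha^{1/q}\omega^{3+1/(2q)}$, and homoclinic chaos appears and disappears many times as the forcing grows.
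\end{abstract}

\noindent{\bf Key words:} Duffing oscillator, Melnikov criterion, separatrix splitting, grazing

\section{Introduction}

The method of Melnikov \cite{Mel} is the usual analytical tool for locating the onset of homoclinic chaos in forced oscillators, and the double well Duffing system is its standard example \cite{GH}. Damping proportional to a power of the velocity was included by Ravindra and Mallik \cite{RM}, Trueba {\em et al.} \cite{TRS} and Borowiec {\em et al.} \cite{BLS}. Litak, Borowiec and Syta \cite{LBS} also allowed an arbitrary real exponent $q>2$ in the potential. They obtained a critical amplitude proportional to the damping coefficient and exponentially increasing with the frequency. At a fixed frequency, chaos under non-smooth perturbations has been treated rigorously by Fe\v{c}kan \cite{Fec} and, more recently, by Calamai {\em et al.} \cite{CFP}.

At high frequencies the Melnikov function is exponentially small, and its validity is a separate question \cite{HMS,DS}. Baldom\'a {\em et al.} \cite{BFGS} gave asymptotic formulae for a wide class of polynomial and trigonometric Hamiltonians. There the Melnikov prefactor may be wrong, but the splitting remains exponentially small. For finitely differentiable systems, Fontich and Sim\'o \cite{FS} and Bounemoura \cite{Bou} proved upper bounds of power type. Splitting which is not exponentially small has been computed for piecewise linear forces \cite{VC}, for poles close to the real domain \cite{GS} and for perturbations oscillating rapidly in space \cite{ELP}. In these three settings the slow decay is already visible in the Melnikov integral.

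Below we show that the oscillator of \cite{LBS} behaves differently. Its Melnikov function is exponentially small, while its true splitting contains a term of order $q$ in the forcing amplitude which is only algebraically small in the frequency. We compute this term and obtain one criterion covering both regimes and the crossover between them. We have not found such a formula in the literature.

The system of \cite{LBS} is
\[
\ddot x+\alpha\dot x|\dot x|^{p-1}+\delta x+\gamma\,{\rm sgn}(x)|x|^{q-1}=\mu\cos\omega t,\qquad \delta<0<\gamma .
\]
Measure $x$ in units of $(-\delta q/2\gamma)^{1/(q-2)}$ and $t$ in units of $(-\delta)^{-1/2}$. Keeping the names $\alpha,\mu,\omega$ for the rescaled parameters, we get
\begin{equation}\label{eq}
\ddot x+\alpha g(\dot x)-x+f(x)=\mu\cos\omega t,\qquad
f(x)=\tfrac q2|x|^{q-2}x,\quad g(v)=|v|^{p-1}v .
\end{equation}
Throughout, $p>0$, $\omega_0>0$ and $q>2$ are fixed, and $q$ is not an even integer. The parameters satisfy $\alpha\ge0$, $\mu>0$ and $\omega\ge\omega_0$. We write $T=2\pi/\omega$, and $\langle\cdot\rangle$ is the mean over an angle $\theta$.

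\section{Melnikov Analysis and the Grazing Term}

Put $m=2/(q-2)$. The right homoclinic orbit of the unperturbed system is
\[
x_0(s)=\cosh^{-m}(s/m),\qquad v_0=\dot x_0 .
\]
Both Melnikov integrals reduce to Euler's Beta integral:
\begin{align}
I_1&=\omega\int_{\mathbb R}x_0(s)\cos\omega s\,ds
=\frac{2^{m-1}m\,\omega}{\Gamma(m)}\Big|\Gamma\Big(\frac{m(1+i\omega)}2\Big)\Big|^2
\asymp\omega^me^{-\pi m\omega/2},\label{I1}\\
I_2&=\int_{\mathbb R}|v_0|^{p+1}ds=m\,{\rm B}\Big(\frac{p+2}2,\frac{p+1}{q-2}\Big).\nonumber
\end{align}
The Melnikov criterion predicts the critical amplitude $\mu_M=\alpha I_2/I_1$. The sign $\asymp$ means that the ratio of the two sides lies between positive constants. Such constants, also written $c$ and $C$, never depend on $\alpha,\mu,\omega$.

We remove the linear response at the saddle by setting
\[
a=\frac{\mu}{1+\omega^2},\qquad b=a\omega,\qquad y=x+a\cos\omega t .
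\]
Then
\begin{equation}\label{y}
\ddot y=y-f(y-a\cos\omega t)-\alpha g(\dot y+b\sin\omega t).
\end{equation}
Our small parameter is
\[
\varepsilon=a+\alpha(1+b)^p ,
\]
so $\mu$ itself may be large. All symbols $o(\cdot)$ refer to $\varepsilon\to0$ and are uniform in $\omega\ge\omega_0$ and in the phase, unless stated otherwise.

The origin of the new term is simple to describe. While $|y|<a$, the displacement $x$ passes through the non-analytic point $x=0$ twice in each period. These passages cease when $y$ rises through $a$ and resume when $y$ returns. At both moments the trajectory grazes $x=0$, in the sense familiar from impact oscillators \cite{Nor}, and its energy changes. The two moments are separated by approximately $2L$, where
\begin{equation}\label{L}
L(a)=\int_a^{y_a}\frac{dy}{\sqrt{y^2-\langle|y-a\cos\theta|^q-|a\cos\theta|^q\rangle}}
\end{equation}
and $y_a$ is the first positive zero of the radicand. Appendix C shows that $L$ is continuous for small $a>0$, and that $L=\ln(2^m/a)+o(1)$.

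Define
\begin{align}
&A_M=\mu I_1,\qquad A_G=a^q\omega^{-q-1/2},\qquad
K_q=\sqrt{8/\pi}\;\Gamma(q+1)\sin\frac{\pi q}2,\nonumber\\
&\Phi(\vartheta,\phi)=\sum_{k\ge1}\frac{\cos(k\phi+\pi/4)\sin k\vartheta}{k^{q+1/2}},\nonumber\\
&\mathcal M(\tau)=A_M\sin\omega\tau+K_qA_G\,\Phi\big(\omega\tau,\omega L(a)\big).\label{M}
\end{align}
The effective damping integral and the critical damping are
\begin{equation}\label{ac}
D(b)=\int_{\mathbb R}v_0\,\langle g(v_0+b\sin\theta)\rangle\,ds,\qquad
\alpha_c(\mu,\omega)=\frac{\max_\tau\mathcal M(\tau)}{D(b)} .
\end{equation}
Note that $D(b)\to I_2$ as $b\to0$, and that $D\equiv I_2$ for $p=1$.

\begin{theorem}\label{main}
For each $\eta\in(0,1)$ there is $\varepsilon_0>0$ such that the following holds for all $\omega\ge\omega_0$ and $\varepsilon\le\varepsilon_0$. Eq.~\eqref{eq} has a unique $T$-periodic solution $x_*$ with $(y,\dot y)$ near the origin, and:
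\begin{enumerate}
\item[(i)] If $\alpha\ge(1+\eta)\alpha_c$, no solution is homoclinic to $x_*$, whatever its number of loops.
\item[(ii)] If $\alpha\le(1-\eta)\alpha_c$, there are solutions homoclinic to $x_*$. Every two-sided sequence of left and right loops is performed by some solution, and the time-$T$ map has positive topological entropy on a compact invariant set.
\end{enumerate}
Moreover, the distance in energy between the unstable and stable manifolds, for the loop centred at time $\tau$, is
\begin{equation}\label{d}
d=\mathcal M(\tau)-\alpha D(b)+o\big(A_M+A_G+\alpha D(b)\big).
\end{equation}
\end{theorem}

The exact definitions of $d$ and $\tau$ are given in Appendix A. The proof starts from a Lyapunov--Schmidt reduction in the manner of Chow, Hale and Mallet-Paret \cite{CHM}. Let
\[
Q=f'(x_0)=\tfrac12q(q-1)\cosh^{-2}(s/m),\qquad \mathcal Lu=-\ddot u+u-Qu,
\]
and let $\psi$ be the multiple of $se^{-s^2}$ with $\int\psi v_0=1$. From now on, functions of $s$ are evaluated at $s=t-\tau$. Let $G=(1-\partial_t^2)^{-1}$, the convolution with $\frac12e^{-|t|}$. A \emph{weight} is a bounded function $w(s)>0$ with $|(\ln w)'|\le1$. We write $\|u\|_w=\sup|u|/w$ and $\|u\|=\sup|u|$.

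\begin{lemma}\label{lin}
Let $h$ be a bounded continuous function, possibly plus a point mass. There are a unique bounded $u=R_\tau h$ and a unique number $c_h$ with
\[
\mathcal Lu=h+c_h\psi,\qquad \textstyle\int u\psi=0 .
\]
They satisfy $c_h=-\int hv_0$ and $\|u\|_w\le C\|Gh\|_w$, with $C$ independent of the weight. The operator $R_\tau$ extends analytically to $|{\rm Im}\,\tau|<\pi m/2$. The same bound holds on each smaller strip, with $w=w(t-{\rm Re}\,\tau)$.
\end{lemma}

\begin{proof}
We have $\mathcal Lv_0=0$ and $|v_0|\le Ce^{-|s|}$. A second solution $v_1$ with $v_0\dot v_1-\dot v_0v_1=1$ is unbounded, and $|v_1|\le Ce^{|s|}$ because $Q$ is integrable. This gives uniqueness and the value of $c_h$.

Put $k=Q\,Gh+c_h\psi$. Since $v_0=G(Qv_0)$, we have $c_h=-\int Qv_0\,Gh$. Hence $\int kv_0=0$ and $|k|\le C\|Gh\|_w\,w\,e^{-(q-2)|s|}$. The function
\[
\tilde u=Gh+v_0\int_{{\rm Re}\,\tau}^tv_1k+v_1\int_t^\infty v_0k
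\]
solves the differential equation. For $t<{\rm Re}\,\tau$ write the last integral as $-\int_{-\infty}^t$. The kernels are then bounded by $Ce^{-|t-t'|}$. As $w(s')\le e^{|s-s'|}w(s)$, we get $\|\tilde u\|_w\le C\|Gh\|_w$. The same bound holds for $u=\tilde u-v_0\int\tilde u\psi$. The functions $Q,\psi,v_0,v_1$ are analytic for $|{\rm Im}\,s|<\pi m/2$ and obey the same estimates on smaller strips, which proves the last claims.
\end{proof}

Put $\beta=\frac12\min(1,q-2)$ and
\[
n(s,\xi)=a^{-1}\big[f(x_0+a\xi)-f(x_0)-aQ\xi\big].
\]
As $f'$ is H\"older continuous, $|n|+|\partial_\xi n|\le Ca^\beta$ for bounded $\xi$. By contraction, the equation
\begin{equation}\label{U}
U=R_\tau\big[-Q\cos\omega t+n(s,U-\cos\omega t)\big]
\end{equation}
has a unique solution in a ball $\|U\|\le C_0-1$, where $C_0$ is a large constant. The function $y^\tau=x_0+aU$ satisfies
\begin{align}
&-\ddot y^\tau+y^\tau=f(y^\tau-a\cos\omega t)+B(\tau)\psi,\qquad \textstyle\int y^\tau\psi=0,\label{ytau}\\
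&B(\tau)=A_M\sin\omega\tau-a\int v_0\,n(s,U-\cos\omega t)\,dt.\label{B}
\end{align}
Here we used $Qv_0=v_0-\ddot v_0$. By uniqueness and time reversal, $B$ is $T$-periodic and odd.

\begin{proposition}\label{geo}
For small $\varepsilon$ the solution $x_*$ exists and is unique. If $d<0$ at all phases, the conclusion of (i) holds. If $d$ takes both signs, the conclusion of (ii) holds. The phase $\tau$ takes all real values, and
\[
(1+o(1))\,d=B(\tau)-(1+o(1))\,\alpha D(b).
\]
\end{proposition}

\begin{proposition}\label{split}
$B(\tau)=\mathcal M(\tau)+o(A_M+A_G)$.
\end{proposition}

Proposition \ref{geo} is proved in Appendix A, and Proposition \ref{split} in Appendices B and C.

\begin{proof}[Proof of Theorem \ref{main}]
The two propositions give Eq.~\eqref{d}. Since $\mathcal M$ is odd, $\max\mathcal M=-\min\mathcal M=\|\mathcal M\|$, and each Fourier coefficient of $\mathcal M$ is at most $2\|\mathcal M\|$ in modulus. The functions $\cos(2\phi+\pi/4)$ and $\cos(3\phi+\pi/4)$ have no common zero, and $K_q\ne0$. So the second and third coefficients give $A_G\le C\|\mathcal M\|$. The first then gives $A_M\le C\|\mathcal M\|$. Thus
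\begin{equation}\label{size}
\max\mathcal M\asymp A_M+A_G .
\end{equation}
By Eq.~\eqref{d}, $d$ is negative in case (i) and takes both signs in case (ii).
\end{proof}

\section{Results for the Critical Amplitude}

Let $\mu_c(\alpha,\omega)$ be the infimum of the amplitudes for which $x_*$ has a homoclinic solution. Put $\Phi_*=\max|\Phi|$ and
\[
\mu_G=(1+\omega^2)\big(\alpha I_2\,\omega^{q+1/2}\big)^{1/q},\qquad
\omega_*=\frac{(q-1)(q-2)}{\pi q}\ln\frac1\alpha .
\]

\begin{corollary}\label{cor}
Fix $\eta\in(0,1)$, and let $\alpha\to0$ with $\omega_0\le\omega\le\alpha^{-1/(2q+1)}$. Then $\mu_c\asymp\min(\mu_M,\mu_G)$. Moreover:
\begin{enumerate}
\item[(a)] If $\omega\le(1-\eta)\omega_*$, then $\mu_c/\mu_M\to1$.
\item[(b)] If $\omega\ge(1+\eta)\omega_*$, then $\mu_c/\mu_M\to0$ and
\begin{equation}\label{muc}
\mu_c=(1+o(1))\Big(\frac{I_2}{|K_q|\Phi_*}\Big)^{1/q}\alpha^{1/q}\,\omega^{3+1/(2q)} .
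\end{equation}
\item[(c)] In case (b), the conclusions (i) and (ii) of Theorem \ref{main} alternate at least $c\,\omega$ times as $\mu$ increases from $\mu_c$ to $C\mu_c$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $\mu\le C\mu_G$ we have $b^q\le C\alpha\omega^{2q+1/2}\to0$. Hence $\varepsilon\to0$, $D(b)\to I_2$, and
\begin{equation}\label{ratio}
\frac{\alpha_c}\alpha=(1+o(1))\max_\vartheta\Big[\frac\mu{\mu_M}\sin\vartheta+K_q\Big(\frac\mu{\mu_G}\Big)^q\Phi(\vartheta,\omega L)\Big].
\end{equation}
By Eq.~\eqref{size} this is $\asymp\mu/\mu_M+(\mu/\mu_G)^q$, which proves the first claim. By Eq.~\eqref{I1},
\[
\ln\frac{\mu_M}{\mu_G}=\frac{\pi}{q-2}(\omega-\omega_*)+O(\ln(2+\omega)).
\]
In case (a) this tends to $-\infty$, so the second term of Eq.~\eqref{ratio} is negligible for $\mu\le2\mu_M$. This proves (a).

In case (b) it tends to $+\infty$, and the first term is negligible. Also $\omega\to\infty$, and $L=\ln(2^m/a)+o(1)$ is continuous. So $\omega L$ makes a number of full turns proportional to $\omega$ whenever $\mu$ grows by a fixed factor, however close to 1. In particular it passes through a phase at which $\Phi_*$ is attained. This gives Eq.~\eqref{muc}.

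Finally $\sum_{k\ge2}k^{-5/2}<0.35$. Thus $\max_\vartheta|\Phi|$ exceeds $0.65$ at $\phi=-\pi/4$ and is below $0.35$ at $\phi=\pi/4$. On the interval $2\le|K_q|(\mu/\mu_G)^q\le2.5$, the ratio \eqref{ratio} is therefore above $1.2$ and below $0.9$ during each turn of $\omega L$. This proves (c).
\end{proof}

For example, take the exponents $q=5/2$, $p=1/2$ used in the simulations of \cite{LBS}. The Melnikov amplitude is $\mu_M\asymp\alpha\,\omega^{-4}e^{2\pi\omega}$. Above $\omega_*=\frac3{10\pi}\ln\frac1\alpha$, in the range of Corollary \ref{cor}, the true amplitude is $\mu_c\asymp\alpha^{2/5}\omega^{16/5}$.

\section{Summary and Conclusions}

Eq.~\eqref{ac} gives the homoclinic threshold of the generalized double well oscillator with a relative error which tends to zero uniformly in the frequency. It holds for every $p>0$, including the non-Lipschitz range $p<1$. It reduces to the criterion of \cite{LBS} below the frequency $\omega_*$. Above $\omega_*$, chaos occurs at an arbitrarily small fraction of the Melnikov amplitude. Taking $\omega=2\omega_*$ shows that this happens for arbitrarily small $\alpha$ and $\mu$. The Melnikov inequality is therefore not a necessary condition for chaos in this model.

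The results are asymptotic, and we give no numerical value of $\varepsilon_0$. They concern the manifolds of the saddle. We do not claim that the chaotic set attracts, or that no other chaotic set exists in case (i). Exact dry friction, $p=0$, is not covered. Neither are even integers $q$, for which the potential is a polynomial and $K_q=0$.

\appendix
\section*{Appendix A}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove Proposition \ref{geo}. For $p<1$ the usual invariant manifold theorems do not apply, so we construct the manifolds directly. Since $g$ is increasing, solutions are unique forward in time and depend continuously on their initial data. Eq.~\eqref{y} has the mirror symmetry $(y,t)\mapsto(-y,t+T/2)$.

\paragraph{The manifolds.}
Let $V(y)=(|y|^q-y^2)/2$ and $E=\dot y^2/2+V(y)$. Fix $\rho>0$ with $f'(2\rho)\le1/2$ and put $E_0=|V(\rho)|/4$. The \emph{strip} is the set $|y|\le\rho$. Its boundary is crossed transversally when $|E|<4E_0$. We consider only stays in the strip during which $|E|\le3E_0$ at some moment.

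On bounded sets Eq.~\eqref{y} differs from the unperturbed equation by $O(\varepsilon)$. So its solutions follow unperturbed ones over bounded times, in both directions. An unperturbed orbit with $\nu\le|E|\le1$ leaves $|y|\le2\rho$ within a time bounded in terms of $\nu>0$. Hence $E$ changes by $o(1)$ during a stay, and $E=o(1)$ throughout an infinite stay. In the same way, for small $\varepsilon$, an infinite stay has $|y|+|\dot y|\le\nu$ except within a time $C(\nu)$ of its endpoint.

The difference $e=x_1-x_2$ of two solutions in the strip satisfies
\[
\ddot e=k(t)e-\alpha[g(\dot x_1)-g(\dot x_2)],\qquad \tfrac12\le k\le1 .
\]
The bracket vanishes where $\dot e=0$. This gives a maximum principle: \emph{$|e|$ has no positive local maximum}. If both solutions stay in the strip on a half-line, $|e|$ is eventually monotone and has a limit. Then $\dot e\to0$ because $\ddot e$ is bounded, and the equation forces $e\to0$.

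Start at $y=\rho$ at time $t_1$, moving inwards. The solution with $E=-E_0$ leaves through $y=\rho$, and the one with $E=E_0$ through $y=-\rho$. Both behaviours are open, so some intermediate solution never leaves. It is unique by the maximum principle. Call it the stable solution, and let $E^s(t_1)=o(1)$ be its initial energy.

Likewise there is a unique unstable solution, which stays in the strip for $t\le t_0$ and leaves through $y=\rho$ at $t_0$ with energy $E^u(t_0)=o(1)$. For its existence, shoot backwards with smooth increasing approximations of $g$ and pass to the limit. By uniqueness and compactness, $E^s$ and $E^u$ are continuous and $T$-periodic. Letting $t_1\to-\infty$ gives a solution $x_*$ which is always in the strip. It is unique, hence $T$-periodic, and all infinite stays are asymptotic to it.

Comparison with the stable and unstable solutions gives the following \emph{passage rule}. A solution entering through $y=\rho$ with $E>E^s$ leaves through $y=-\rho$. One entering with $E<E^s$ leaves through $y=\rho$, with $E\le E^u$. For the last inequality, subtract the unstable solution with the same exit time. The difference is nonnegative at entry and zero at exit. It is therefore nonnegative in between, and its derivative at exit is nonpositive.

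A solution leaving through $y=\rho$ at time $t_0$ with $|E|\le2E_0$ returns at a time $t_1$ with energy $E'=E+o(1)$. The map $\Pi(t_0,E)=(t_1,E')$ is continuous. We define
\[
\mathcal H(t_0,E)=E'-E^s(t_1),\qquad d(t_0)=\mathcal H(t_0,E^u(t_0)).
\]

\paragraph{The case $d<0$.}
Then $\mathcal H<0$ on both boundary curves of the annulus $-2E_0\le E\le E^u(t_0)$, $t_0\bmod T$. If $\Pi$ is a local diffeomorphism, $\mathcal H$ has no interior local maximum. In general, smoothing $g$ shows that $\Pi$ is a uniform limit of local diffeomorphisms. So the maximum is still attained on the boundary, and $\mathcal H<0$ on the annulus.

Suppose that a homoclinic solution exists. Up to symmetry, it has an entry through $y=\rho$ with $E<E^s$, after which always $E>-E_0$. Indeed, if $E>-E_0$ at all times, take its first return to the strip. Otherwise take the next entry after the last time at which $E=-E_0$; its energy is $-E_0+o(1)$. By the passage rule the solution then leaves through the annulus, and so enters again with $E<E^s$. This repeats forever, which contradicts convergence to $x_*$.

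\paragraph{The case of a sign change.}
A zero of $d$ gives a homoclinic solution. For chaos we use stretching along paths, as in Papini and Zanolin \cite{PZ}. Choose $t'<t''$ with $d(t')<0<d(t'')$. Let $\mathcal R_+$ be the set of exit data with $t'\le t_0\le t''$ and $|E-E^u(t_0)|\le\nu$. Take $\nu<E_0/2$ so small that $\mathcal H<0$ on the side $t_0=t'$ and $\mathcal H>0$ on the side $t_0=t''$. Let $\mathcal R_-$ be the mirror image. A \emph{crossing} is a path in such a set joining these two sides.

Follow a crossing of $\mathcal R_+$ from the side $t'$ to the first zero of $\mathcal H$. The corresponding solutions make a loop and next leave the strip through $y=\rho$. Their exit time is continuous and tends to infinity. Its initial value is bounded independently of the crossing. After a long enough stay the exit energy is within $\nu$ of $E^u$, by compactness and uniqueness of the unstable solutions. Starting from the side $t''$ gives the same at $y=-\rho$.

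Hence, for a large integer $N$, each crossing of $\mathcal R_\pm$ has subpaths carried to crossings of both $\mathcal R_++NT$ and $\mathcal R_-+NT$. Nested subpaths and compactness give, for any signs $(\varsigma_j)_{j\in\mathbb Z}$, a solution whose successive exits lie in $\mathcal R_{\varsigma_j}+jNT$. Different words give uniformly separated orbit segments. So the time-$T$ map has entropy at least $N^{-1}\ln2$ on the compact set of initial data of entire solutions with $|E|\le E_0$.

\paragraph{The damping.}
Let $\bar p=\min(p,1)$. For functions $u_1,u_2$ bounded by 2 on a period,
\begin{equation}\label{A1}
\frac1T\int_t^{t+T}\big|g(u_1+b\sin\omega t')-g(u_2+b\sin\omega t')\big|\,dt'
\le C(1+b)^{p-1}\|u_1-u_2\|^{\bar p}.
\end{equation}
This is immediate if $p\ge1$ or $b\le8$. Otherwise use H\"older continuity on the set $|b\sin\omega t'|\le4$, of relative measure $O(1/b)$, and the integrable bound $g'\le C|b\sin\omega t'|^{p-1}$ elsewhere.

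Write $D=\int\langle v_0[g(v_0+b\sin\theta)-g(b\sin\theta)]\rangle ds$. The integrand is positive where $v_0\neq0$. It is at least $cb^{p-1}v_0^2$ when $b$ is large and $|\sin\theta|\ge1/2$. With Eq.~\eqref{A1} this gives $D\asymp(1+b)^{p-1}$. If $\|\dot y-v_0\|=o(1)$, then
\begin{equation}\label{A2}
\|G\,g(\dot y+b\sin\omega t)\|\le CD,\qquad
\int v_0\,g(\dot y+b\sin\omega t)\,dt=(1+o(1))D .
\end{equation}
The first claim follows from Eq.~\eqref{A1}, since $g(b\sin\omega t)$ has a primitive of size $Cb^p/\omega\le CD$. In the second, Eq.~\eqref{A1} lets us replace $\dot y$ by $v_0$. If $\omega$ stays bounded, then $b\to0$ and both sides tend to $I_2$. If $\omega\to\infty$, freezing $v_0$ on each period costs $O(\omega^{-\bar p}+a)D$.

\paragraph{The distance.}
Follow the unstable solution with exit time $t_0$ until its return at $t_1$, and continue with the stable solution. The resulting function $y$ is continuous, and $\dot y$ has a jump $\Delta$ at $t_1$. By the estimates for infinite stays, $(y,\dot y)$ is uniformly $o(1)$-close to the translate of $(x_0,v_0)$ which leaves the strip at $t_0$.

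The implicit function theorem gives a unique $\tau$ near the centre of that translate with $\int y\,\psi(t-\tau)\,dt=0$. It is continuous in $t_0$ and $\tau(t_0+T)=\tau(t_0)+T$, so it takes all real values. By Eq.~\eqref{ytau}, $u=y-y^\tau$ satisfies $\int u\psi=0$ and
\[
\mathcal Lu=o(1)\,u+\alpha g(\dot y+b\sin\omega t)-\Delta\,\delta_{t_1}-B(\tau)\psi ,
\]
where $\delta_{t_1}$ is the unit point mass. Lemma \ref{lin} and Eq.~\eqref{A2} give $\|u\|\le C(|\Delta|+\alpha D)$ and
\[
-v_0(t_1-\tau)\Delta=B(\tau)-\alpha D+o(|\Delta|+\alpha D).
\]
Finally $d=-(v_0(t_1-\tau)+o(1))\Delta$, and $|v_0(t_1-\tau)|\ge c$. This proves Proposition \ref{geo}.

\section*{Appendix B}
\setcounter{equation}{0}\renewcommand{\theequation}{B.\arabic{equation}}

It suffices to prove Proposition \ref{split} along sequences with $a\to0$ on which $\omega$ is bounded or tends to infinity. In the first case $A_M\asymp a$ and $A_G=o(a)$, so Eq.~\eqref{B} gives the result. From now on $\omega\to\infty$.

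In this appendix we smooth the force near $x=0$ and show that only the Melnikov term remains. We use that a $T$-periodic function with good bounds on its $\tau$-derivatives is almost constant. For analytic systems this way of estimating the splitting is due to Angenent \cite{Ang}; see also Berti and Bolle \cite{BB}.

Set
\[
\kappa=\frac1{4(q+1)},\quad \ell=\omega^{\kappa-1},\quad \sigma=\omega^{\kappa^2-1},\quad
\Lambda=\ln\frac1a,\quad z=\frac{x_0}a ,
\]
so that $\omega^{-1}\ll\sigma\ll\ell\ll1$. Let $\varphi$ be smooth, even, supported in $[-1,1]$ and equal to 1 on $[-\frac12,\frac12]$. Put $r(X)=f(X)\varphi(X/\sigma)$. By homogeneity,
\[
n=a^{q-2}[f(z+\xi)-f(z)-f'(z)\xi].
\]
With $J=\lfloor q\rfloor$, define a smooth and an analytic substitute for $n$:
\[
n_1=n-a^{q-2}r(z+\xi),\qquad
n_0=a^{q-2}\chi(s)\sum_{j=2}^J\frac q2\binom{q-1}jz^{q-1-j}\xi^j ,
\]
where $\chi(s)=\pi^{-1/2}\int_{-\Lambda}^\Lambda e^{-(s-s')^2}ds'$. On a strip $|{\rm Im}\,s|\le\varrho<\pi m/2$ we have $|z|\asymp e^{\Lambda-|{\rm Re}\,s|}$. So for every $k$,
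\[
|\chi|\le C_k\min(1,|z|^k),\qquad |1-\chi|\le C_k\min(1,|z|^{-k}).
\]

Let $n_\lambda=(1-\lambda)n_0+\lambda n_1$ for $0\le\lambda\le1$. For real $s$ and $|\xi|\le C_0$ we have $|n_\lambda|\le Ca^\beta$ and
\begin{align}
|\partial_s^i\partial_\xi^jn_\lambda|&\le C_{ij}\,a^{q-2}(1+z)^{q-3}\sigma^{1-i-j}\le C'_{ij}\,a^\beta\sigma^{1-i-j}\quad(i+j\ge1),\label{B1}\\
|\partial_s^i\partial_\xi^j(n_1-n_0)|&\le C_{ij}\,a^{q-2}(1+z)^{q-2-J}\sigma^{-i-j}.\label{B2}
\end{align}
To check these, note that $|\partial_s^iz|\le C_iz$. For $z\le2C_0+2$, use that the $k$-th derivative of $f-r$ is $O(\sigma^{1-k})$ on bounded sets when $k\ge1$. For larger $z$, use the binomial series of $n_1=n$.

Let $U_\lambda$ and $B_\lambda$ be given by Eqs.~\eqref{U} and \eqref{B} with $n_\lambda$ in place of $n$. They are smooth in $(\tau,\lambda)$, and $B_\lambda$ is odd and $T$-periodic in $\tau$.

\paragraph{The analytic problem.}
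For $\lambda=0$ the contraction also works for complex $\tau$ with $|{\rm Im}\,\tau|\le\varrho$. Hence $B_0-A_M\sin\omega\tau$ is analytic and $O(a^{1+\beta})$ on that strip. It has period $T$ and mean zero, so it is $O(a^{1+\beta}e^{-\varrho\omega})$ for real $\tau$. Choose $\nu=\beta/(2(q-1))$ and $\varrho=(1-\nu/2)\pi m/2$. By Eq.~\eqref{I1},
\[
A_M+A_G\ge A_M^{1-\nu}A_G^\nu\ge c\,a^{1+\beta/2}e^{-\varrho\omega}.
\]
Therefore $B_0=A_M\sin\omega\tau+o(A_M+A_G)$.

\paragraph{The smooth problem.}
Differentiate Eq.~\eqref{U} $k$ times in $\tau$ at fixed $t$. No factor $\omega$ appears, and the derivatives of $R_\tau$ are bounded by Cauchy's estimates. The term containing $\partial_\tau^kU_\lambda$ on the right has a factor $O(a^\beta)$ and is absorbed. Induction with Eq.~\eqref{B1} and the chain rule gives
\[
\|\partial_\tau^kU_\lambda\|\le C_k\sigma^{1-k}\quad(k\ge1),\qquad
\|\partial_\tau^kP_\lambda\|\le C_ka^\beta\sigma^{-k}\quad(k\ge0),
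\]
where $P_\lambda=\partial_\xi n_\lambda(s,U_\lambda-\cos\omega t)$.

Take the weight
\[
w=\max(e^{-|s|},\sqrt a\,e^{-|s|/2})\asymp a\max(z,\sqrt z).
\]
Outside $[-\Lambda,\Lambda]$ we have $|(\ln w)'|=1/2$, so $Gw\le C\Lambda w$. Since $\Lambda a^\beta\to0$, the equation $\zeta_\lambda=v_0+R_\tau(P_\lambda\zeta_\lambda)$ has a unique solution. The same induction gives
\begin{equation}\label{B3}
\|\zeta_\lambda-v_0\|_w\le C\Lambda a^\beta,\qquad \|\partial_\tau^k\zeta_\lambda\|_w\le C_k\sigma^{-k}.
\end{equation}
We have $\int\zeta_\lambda\psi=1$, and $(\mathcal L-P_\lambda)\zeta_\lambda$ is a multiple of $\psi$. Integration by parts shows, for bounded $u$ and $h$, that
\begin{equation}\label{B4}
(\mathcal L-P_\lambda)u=h+c'\psi,\quad \textstyle\int u\psi=0\quad\Longrightarrow\quad c'=-\int\zeta_\lambda h .
\end{equation}
With $u=\partial_\lambda U_\lambda$ this gives
\[
\partial_\lambda B_\lambda=-a\int\zeta_\lambda\,(n_1-n_0)(s,U_\lambda-\cos\omega t)\,dt .
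\]
Since $J>q-1$, Eqs.~\eqref{B2} and \eqref{B3} yield
\[
|\partial_\tau^k(B_1-B_0)|\le C_ka^q\sigma^{-k}\int\max(z,\sqrt z)(1+z)^{q-2-J}ds\le C_k'a^q\sigma^{-k}.
\]
The function $B_1-B_0$ has period $T$ and mean zero. Hence it is $O(a^q(\sigma\omega)^{-k})$ for every $k$, and so it is $o(A_G)$. We conclude that
\begin{equation}\label{B5}
B_1=A_M\sin\omega\tau+o(A_M+A_G).
\end{equation}

\section*{Appendix C}
\setcounter{equation}{0}\renewcommand{\theequation}{C.\arabic{equation}}

It remains to evaluate $B-B_1$. Put
\[
Y=z+U_1,\qquad X=Y-\cos\omega t,\qquad Z=\zeta_1/a .
\]
The \emph{tails} are the two half-lines on which $z\le C_0+2$. Outside them $X\ge2$.

The weight $w_1=\max(e^{-\beta|s|},a^\beta)$ satisfies $Gw_1\le Cw_1$. The equation for $U_1$ gives $|U_1-\ddot U_1|\le Cw_1$. So $U_1,\dot U_1,\ddot U_1$ are $O(w_1)$, which is $O(a^\beta)$ on the tails. Consequently $Y=1$ at exactly one time $t_-$ on the left tail and one time $t_+$ on the right tail. On the corresponding tail,
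\[
c_\pm:=\dot Y(t_\pm)=\mp1+o(1),\qquad |1-Y|\asymp\min(1,|t-t_\pm|),
\]
and also $Y\ge-o(1)$ and $|\dot Y|+|\ddot Y|\le C$. By Eq.~\eqref{B3} and the equation for $\zeta_1$, we have $|\zeta_1|+|\ddot\zeta_1|\le Cw$. Hence, on the tails,
\[
|Z|+|\dot Z|\le C\sqrt z,\qquad Z(t_\pm)=\mp1+o(1).
\]

\paragraph{Reduction to one integral.}
Divide the time axis into periods centred at the points $t_j=jT$. On a period in a tail, $Y$ varies by $O(1/\omega)=o(\sigma)$. So the part of that period where $|X|\le2\sigma$ has measure at most $C\omega^{-1}\sigma(|1-Y(t_j)|+\sigma)^{-1/2}$. Summing, the set $\{|X|\le2\sigma\}$ has measure at most $C\sigma$ in each unit interval.

As $|r|\le C\sigma^{q-1}$, we get $\|G\,r(X)\|\le C\sigma^q$. By Lemma \ref{lin}, $u=U-U_1$ satisfies
\begin{equation}\label{C1}
\|u\|\le Ca^{q-2}\sigma^q\le\sigma .
\end{equation}
With $\xi=U_1-\cos\omega t$, Eq.~\eqref{B4} gives
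\[
B-B_1=-a^q\int Z\,r(X+u)\,dt-a\int\zeta_1\big[n_1(s,\xi+u)-n_1(s,\xi)-P_1u\big]dt .
\]
By Eq.~\eqref{B1} the last term is $O(a^2\sigma^{-1}\|u\|^2)$. Since $|r'|\le C\sigma^{q-2}$, dropping $u$ from the first term costs $O(a^q\sigma^{q-1}\|u\|)$. Both errors are $O(a^{2q-2}\sigma^{2q-1})=o(A_G)$. Thus
\begin{equation}\label{C2}
B-B_1=-a^q\int Z\,r(X)\,dt+o(A_G).
\end{equation}

\paragraph{Transversal passages.}
Consider a period in a tail with $|t_j-t_\pm|>\ell$. If $Y(t_j)>1$, it contributes nothing. Otherwise let $h_j=1-Y(t_j)\ge c\ell$. Where $|X|\le\sigma$ we have $1-\cos\omega t=h_j+O(\sigma)$. There $|\dot X|\asymp\omega\sqrt{h_j}$, the sign of $\dot X$ is that of $\sin\omega t$, and $|\ddot X|\le C\omega^2$. So $X$ crosses $[-\sigma,\sigma]$ exactly twice, monotonically.

Use $X$ as the variable of integration. Because $r$ is odd, each crossing contributes at most
\[
\int|X\,r(X)|\,dX\;\sup\Big|\frac{d}{dX}\frac Z{\dot X}\Big|\le C\sigma^{q+1}\sqrt z\;\omega^{-1}h_j^{-3/2}.
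\]
The sum over all these periods is $O(\sigma^{q+1}\ell^{-1/2})=O(\omega^{-q-1/2-\kappa/4})$.

\paragraph{Grazing passages.}
There are $O(\omega\ell)$ periods with $|t_j-t_\pm|\le\ell$. On each of them put $\theta=\omega(t-t_j)$ and $X_j=c_\pm(t_j-t_\pm)+\theta^2/2$. Both $r(X)$ and $r(X_j)$ vanish unless $|\theta|\le C\sqrt\ell$. In that range
\[
X=X_j+O(\ell^{3/2}),\qquad Z=Z(t_\pm)+O(\ell).
\]
Replacing $Zr(X)$ by $Z(t_\pm)r(X_j)$ changes the integrand by $O(\ell^{q-1/2})$ on a set of total length $O(\ell^{3/2})$. The error is $O(\ell^{q+1})=O(\omega^{-q-3/4})$.

Define
\[
F(h)=\int_{\mathbb R}r(h+\theta^2/2)\,d\theta=\sqrt2\int_h^\infty\frac{r(X)}{\sqrt{X-h}}\,dX .
\]
This function is continuous and vanishes for $h\ge\sigma$. As $r$ is odd, it is $O(\sigma^{q+1}|h|^{-3/2})$ for $h\le-2\sigma$. Extending the sum over $j$ to all integers therefore costs another $O(\sigma^{q+1}\ell^{-1/2})$. We obtain
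\begin{equation}\label{C3}
\int Zr(X)\,dt=\sum_\pm Z(t_\pm)S_\pm+o(\omega^{-q-1/2}),\qquad
S_\pm=\frac1\omega\sum_{j\in\mathbb Z}F\big(c_\pm(t_j-t_\pm)\big).
\end{equation}

Let $\hat F(\nu)=\int F(h)e^{-i\nu h}dh$. The function $r$ has a compactly supported primitive, so an integration by parts shows that the truncated $\theta$-integrals converge to $F$ in $L^1$. Fresnel's integral then gives $\hat F(0)=0$ and
\[
\hat F(\nu)=\hat r(\nu)\sqrt{2\pi/|\nu|}\;e^{i\pi\,{\rm sgn}(\nu)/4}.
\]
We use the classical asymptotic formula \cite{Erd}
\[
\int_0^\infty X^{q-1}\varphi(X)e^{-i\nu X}dX\sim\Gamma(q)e^{-i\pi q/2}\nu^{-q},\qquad\nu\to+\infty .
\]
After scaling, it shows that as $\sigma|\nu|\to\infty$,
\[
\hat r(\nu)\sim-i\,{\rm sgn}(\nu)\,\Gamma(q+1)\sin\frac{\pi q}2\,|\nu|^{-q}.
\]
The decay of $F$ and $\hat F$ justifies Poisson summation. Since $\sigma\omega\to\infty$,
\begin{align}
S_\pm&=\frac1{2\pi|c_\pm|}\sum_{k\ne0}\hat F(k\omega/c_\pm)e^{-ik\omega t_\pm}\nonumber\\
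&=\frac{K_q}2\,\omega^{-q-1/2}\Big[\sum_{k\ge1}\frac{\cos(k\omega t_\pm\mp\pi/4)}{k^{q+1/2}}+o(1)\Big].\label{C4}
\end{align}

\paragraph{The grazing times.}
We need $t_\pm$ up to $o(1/\omega)$. By contraction, the equation
\[
\bar U=R_\tau\langle n(s,\bar U-\cos\theta)\rangle
\]
has a solution $\bar U(s)$ which is $O(a^\beta)$ together with its derivative. It is continuous in $a$ and even in $s$. By parity the multiple of $\psi$ vanishes, so $\bar y=x_0+a\bar U$ solves
\[
\ddot{\bar y}=\bar y-\langle f(\bar y-a\cos\theta)\rangle .
\]
For large $|s|$ this reads $\ddot{\bar y}=k(s)\bar y$ with $\frac12\le k\le1$. Hence the bounded solution $\bar y$ tends to zero with its derivative, and $\dot{\bar y}^2$ equals the radicand in Eq.~\eqref{L}. It follows that $\bar y(0)=y_a$ and $\bar y(\pm L)=a$. So $L$ is continuous in $a$. Moreover $x_0(L)=a(1+O(a^\beta))$, which gives $L=\ln(2^m/a)+o(1)$.

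Let $\bar Y=\bar y/a$. The difference $e=U-\bar U$ satisfies $e=R_\tau[h(s,\omega t)+O(a^\beta)e]$, where
\[
h(s,\theta)=a^{q-2}\big[f(\bar Y-\cos\theta)-\langle f(\bar Y-\cos\theta)\rangle\big].
\]
The function $h$ has mean zero in $\theta$, and $|h|+|\partial_sh|\le Ca^{q-2}(1+z)^{q-2}\le Cw_1$. Its primitive $H=\int_0^\theta h$ is periodic, and
\[
h(s,\omega t)=\frac1\omega\Big[\frac d{dt}H(s,\omega t)-\partial_sH(s,\omega t)\Big].
\]
Thus $\|Gh\|_{w_1}\le C/\omega$, and Lemma \ref{lin} gives $\|e\|_{w_1}\le C/\omega$. Together with Eq.~\eqref{C1}, this shows that on the tails
\[
|Y-\bar Y|\le C(a^\beta/\omega+\sigma^q)=o(1/\omega).
\]
Therefore $\omega t_\pm=\omega(\tau\pm L)+o(1)$.

We insert this into Eqs.~\eqref{C2}--\eqref{C4} and use
\[
\cos\big(k\omega(\tau+L)-\tfrac\pi4\big)-\cos\big(k\omega(\tau-L)+\tfrac\pi4\big)
=2\cos\big(k\omega L+\tfrac\pi4\big)\sin k\omega\tau .
\]
The result is
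\[
B-B_1=K_qA_G\,\Phi(\omega\tau,\omega L)+o(A_G).
\]
With Eq.~\eqref{B5}, this proves Proposition \ref{split}.

\end{document}
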